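# The Exact Cost of Simplicity in Dynamic Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much revenue does a seller lose by announcing a path of prices instead of running an optimal dynamic mechanism? We answer this question for a monopolist facing forward-looking buyers with private valuations and private arrival times. Demand may vary arbitrarily over time, and the benchmark includes mechanisms that randomize and remember buyers. With unlimited supply, we prove that a fixed price path always earns a $1/e^2$ fraction of the optimal revenue, and that this constant is tight. With limited supply and a continuum of buyers, the fraction that can be guaranteed in every equilibrium is exactly $1/(e^2+1)$. With Poisson arrivals of discrete buyers, a fixed price path earns more than $1/9$ of the optimum for every inventory. None of these results needs a regularity assumption. If supply is unlimited and revenue curves are concave, we show that a price path is optimal among all mechanisms.

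## 1 Introduction

Posted prices are the everyday tool of revenue management. A game publisher or a fashion retailer sets a price, revises it during the season, and serves whoever is willing to pay while stock lasts. Customers understand this, and many of them wait for a markdown.

The seller could do much more. She could give coupons to early visitors, run lotteries that each customer may enter only once, or collect bids and adapt her offers to them. User accounts make all of this feasible. It is therefore natural to ask how much these tools are worth.

Existing answers restrict either the demand or the competing mechanisms. When valuations are i.i.d. and regular, Board and Skrzypacz (2016) implement the continuous-time optimum with posted prices and a final auction. Chen and Farias (2018) and Chen, Farias and Trichakis (2019) prove constant-factor guarantees for posted prices, again with a stationary valuation distribution. Correa, Cristi and Vargas Koch (2024) allow arbitrary time-varying distributions. For a continuum of buyers and unlimited supply, they show that price paths are optimal among *anonymous* mechanisms, which cannot use anything a buyer did in earlier periods.

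With varying demand and unrestricted mechanisms, the seller faces a two-dimensional screening problem, because a buyer can hide his arrival and pose as a member of a later generation. This leads to our main question: what fraction of the optimal revenue can a price path guarantee in such a market?

### 1.1 Our Results

We consider a seller of identical goods over $T$ periods. Each period brings a new generation of buyers with its own valuation distribution, and all buyers share an arbitrary discount sequence. In a *large* market the buyers form a continuum. In a *finite* market they arrive according to a Poisson process.

Let $\mathsf{OPT}$ be the optimal revenue over all mechanisms. Let $\mathsf{PP}$ be the revenue that the seller can guarantee by announcing one price per period in advance and selling while stock lasts. Our main result determines the worst-case ratio under unlimited supply.

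**Theorem 1.** *In every large or finite market with unlimited supply, $\mathsf{OPT}\le e^2\cdot\mathsf{PP}$. For every $\varepsilon>0$, there is such a market with $\mathsf{OPT}>(e^2-\varepsilon)\cdot\mathsf{PP}$.*

Together with the theorem of Correa et al. (2024), this shows that in large markets with unlimited supply, the worst-case cost of anonymity is exactly $e^2$.

With limited inventory, buyers compete for the stock and a price path may have several equilibria. Our guarantees hold in all of them.

**Theorem 2.** *In every large market, $\mathsf{OPT}\le (e^2+1)\cdot\mathsf{PP}$. For every $\varepsilon\in(0,1)$, there is a large market in which every price path has an equilibrium with revenue below $\mathsf{OPT}/(e^2+1-\varepsilon)$.*

**Theorem 3.** *In every finite market with inventory $I<\infty$,*

$$\mathsf{OPT}\le \min\left\{e^2+\frac{e}{e-1},\ \frac{e^2+1}{1-\kappa_I}\right\}\cdot\mathsf{PP},\qquad\text{where }\kappa_I=\frac{I^Ie^{-I}}{I!}=O(I^{-1/2}).$$

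The first constant in Theorem 3 is less than $9$. Correa et al. (2024) ask how well posted prices perform with limited supply, and how well they perform with discrete buyers. Theorems 2 and 3 give constant bounds for both questions against all mechanisms, the second in a Poisson model.

Finally, the loss disappears under a standard condition on demand. The revenue curve of a generation maps a price to that price times the generation's demand.

**Theorem 4.** *If supply is unlimited, valuations lie in $[0,1]$, and every generation's revenue curve is concave on $[0,1]$, then $\mathsf{OPT}=\mathsf{PP}$.*

Two examples locate our benchmark. The first shows that it can exceed the revenue of every anonymous mechanism.

**Example 1.** Take two periods, unlimited supply and no discounting. Unit masses of buyers with values $1$ and $3$ arrive in period one, and a unit mass with value $2$ arrives in period two. No price path earns more than $4$. Now let the seller charge $2$ in both periods and add a lottery in period one. A participant wins with probability $1/2$ and then pays $1$. If he loses, he is never served. Buyers of value $3$ gain nothing from this lottery, so the revenue is $4.5$.

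The usual upper bound on $\mathsf{OPT}$ lets the seller observe arrivals. The second example shows that this approach cannot give a constant here.

**Example 2.** Take unlimited supply and no discounting, and let generation $t$ have mass $2^t$ and value $2^{-t}$. A seller who observes arrivals earns $T$. A price path earns at most $2$.

### 1.2 Technical Overview

We turn an arbitrary mechanism into a random price path under which *every type* pays, in expectation, at least $1/e^2$ of his original payment. There are two obstacles, and each costs a factor of $e$.

First, private arrivals order the utilities of the generations, $U_t\ge U_{t+1}$, but they do not order the allocations. We therefore work with the average slopes $U_t(u)/u$, which are ordered. For a level $z$, we find the value at which $U_t(u)/u$ reaches $z$ and divide it by $e$. This gives purchase cutoffs that rise over time. Integrated over $z$, they recover $1/e$ of each payment (Lemma 3).

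Second, a level becomes useless once the discount factor falls below it. The seller must then move to a lower level, and the anticipated markdown depresses all earlier prices. We cut the axis of discount factors into blocks using a scale-invariant Poisson process. In a block $(a,b)$ we use the level $ae^{1-a/b}$. After accounting for the option to wait, every relevant level receives weight exactly $1/e$ in every period (Lemma 4).

To handle inventory, we raise the prices so that selling out is itself profitable. The analysis then needs only the buyers for whom buying on arrival is dominant, so it applies to every equilibrium.

For tightness, we build a hard instance for each obstacle (Lemmas 6 and 7). We then embed many copies of the first into the second, at widely separated scales, so that the two losses multiply.

### 1.3 Further Related Literature

Board (2008) introduced the model with varying demand, described purchases by cutoffs, and computed the optimal price path under a monotonicity condition. Pai and Vohra (2013) and Mierendorff (2016) study dynamic mechanisms for buyers with private deadlines. Gershkov, Moldovanu and Strack (2018) let the seller learn about the arrival process. The guarantees of Chen and Farias (2018) and Chen et al. (2019) are $0.29$ and, for a single product, $1-1/e$. They allow privately known impatience, which we do not.

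We assume that both sides discount money equally. Deng et al. (2023) show that a more patient seller can gain an unbounded factor from adaptive lotteries, even with one buyer.

Without discounting or an inventory limit, our incentive constraints are those of the FedEx problem of Fiat et al. (2016), whose optimal menus can be exponentially large (Saxena, Schvartzman and Weinberg, 2018). Chawla et al. (2022) show that prices are optimal in that problem among buy-many mechanisms. Our proof of Theorem 4 combines the recursion of Fiat et al. with Board's cutoffs.

Three other ideas have precedents. Lemma 3 is related to the price-scaling argument of Chawla, Teng and Tzamos (2019). Random blocks on a logarithmic scale are familiar from randomized doubling (Chrobak and Kenyon-Mathieu, 2006). Our treatment of sell-outs follows the threshold method for prophet inequalities (Samuel-Cahn, 1984; Feldman, Gravin and Lucier, 2015).

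## 2 Model

A market has periods $t\in[T]$, discount factors $1\ge\delta_1\ge\dots\ge\delta_T>0$, and an inventory $I\in(0,\infty]$. We write $\delta_{T+1}=0$ and $\Delta_t=\delta_t-\delta_{t+1}$. Generation $t$ is described by a finite measure $\mu_t$ on $[0,\infty)$ with bounded support. Its revenue curve is $R_t(\theta)=\theta\,\mu_t([\theta,\infty))$, with $R_t(\infty)=0$.

In a large market, $\mu_t$ gives the mass of buyers arriving in period $t$. In a finite market, the arriving valuations form independent Poisson processes with intensities $\mu_t$, and $I$ is an integer or infinite.

**The buyers.** A buyer privately knows his type $(t,v)$, which consists of his arrival period and his valuation. If he receives the good in period $s\ge t$ and pays $p$, his utility is $\delta_sv-p$. Payments are in present value, so any common discounting of money is included.

**The seller.** The seller knows the market and commits to a mechanism, that is, a game together with an equilibrium. She may randomize, recognize returning buyers, and use the whole history. She does not see a buyer before he first acts. A buyer who never acts receives and pays nothing.

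**The mechanism design problem.** For type $(t,v)$, let $q_t(v)$ be the probability of receiving the good and $\pi_t(v)$ the expected payment. Let $x_t(v)$ be the expected discount factor at delivery, counted as zero if there is no delivery. In both kinds of market, the population that a buyer faces does not depend on his type. He can therefore obtain the outcome of any type that arrives no earlier, by staying silent and then imitating it. Hence

$$v\,x_t(v)-\pi_t(v)\ge\max\{0,\ v\,x_{t'}(v')-\pi_{t'}(v')\}\quad\text{for all types with }t'\ge t,\tag{IC}$$

$$0\le x_t(v)\le\delta_tq_t(v)\le\delta_t,\qquad\sum_t\int q_t\,d\mu_t\le I.\tag{F}$$

The revenue is $\mathsf{rev}=\sum_t\int\pi_t\,d\mu_t$, and $\mathsf{OPT}$ is its supremum over mechanisms. Our guarantees use only (IC) and (F).

In a large market, or with unlimited supply, these conditions are also sufficient. The seller accepts one report per buyer. A buyer who reports $v$ in period $t$ pays $\pi_t(v)$ and is served at once with probability $x_t(v)/\delta_t$.

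**Price paths.** A price path is a vector $p\in[0,\infty]^T$. In each period, unserved buyers may request the good. Requests are served while stock lasts, uniformly at random if they exceed it, and only served buyers pay. Define

$$V_t(v)=\max\Big\{0,\ \max_{s\ge t}(\delta_sv-p_s)\Big\},\qquad V_{T+1}=0.$$

A strategy is *admissible* if it satisfies two conditions:

- (a) The buyer never requests in a period $s$ with $p_s>\delta_sv$.
- (b) If he is unserved and stock remains, he requests in every period $s$ with $\delta_sv-p_s\ge V_{s+1}(v)$.

Following these rules never hurts a buyer. In (b), no later purchase is better, and a failed request means that the stock is gone anyway. By an equilibrium of a price path we mean an equilibrium in admissible strategies. A path *guarantees* an amount if its expected revenue reaches that amount under every admissible profile. We let $\mathsf{PP}$ be the supremum of the guaranteed amounts.

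With unlimited supply, an equilibrium buyer purchases in his earliest optimal period, if he purchases at all. Any period that precedes an optimal one is at least as expensive. Thus $\mathsf{PP}$ is then the usual optimal posted-price revenue, with ties broken in the seller's favor.

## 3 Price Paths for Multi-Period Markets

This section proves the guarantees in Theorems 1, 2 and 3. Lemma 1 describes price paths by cutoffs, and Lemma 2 records what we need from a mechanism. Lemmas 3 and 4 address the two obstacles from the overview, and Lemma 5 combines them.

For $\theta\in[0,\infty]^T$, write $\theta_{t,\tau}=\min_{t\le s\le\tau}\theta_s$.

**Lemma 1.** *For every $\theta\in[0,\infty]^T$, the backward recursion*

$$p_t=\delta_t\theta_t-V_{t+1}(\theta_t)\qquad(p_t=\infty\text{ if }\theta_t=\infty)\tag{1}$$

*defines a price path. It satisfies $\delta_tv-p_t\ge V_{t+1}(v)$ for $v\ge\theta_t$, and the reverse inequality for $v\le\theta_t$. Moreover, with unlimited supply,*

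$$\mathsf{PP}=\sup_\theta\ \sum_{\tau=1}^T\Delta_\tau\sum_{t\le\tau}R_t(\theta_{t,\tau}).\tag{2}$$

*Proof.* If later prices are nonnegative, then $V_{t+1}(v)\le\delta_{t+1}v$, so $p_t\ge0$. Under any price path, $\delta_tv-V_{t+1}(v)$ is continuous and non-decreasing in $v$. This gives the two inequalities.

Now take any path and any $\theta$ such that buying in period $t$ is weakly better than waiting for $v\ge\theta_t$ and weakly worse for $v<\theta_t$. It is optimal for type $(t,v)$ to buy in the first period $s\ge t$ with $\theta_s\le v$. His discounted allocation is then $\sum_{\tau\ge t}\Delta_\tau\mathbf 1\{\theta_{t,\tau}\le v\}$, and this is a subgradient of $V_t$ at $v$. Since $V_t(0)=0$, we get $V_t(v)=\sum_{\tau\ge t}\Delta_\tau(v-\theta_{t,\tau})^+$. He therefore pays $\sum_{\tau\ge t}\Delta_\tau\theta_{t,\tau}\mathbf 1\{\theta_{t,\tau}\le v\}$, and integrating gives the sum in (2).

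Every $\theta$ arises in this way by (1), and equilibrium tie-breaking can only raise payments. Conversely, the equilibrium of any path has this form, with $\theta_t$ the least value satisfying (b) in period $t$. ∎

Fix a mechanism. For $u\ge0$, let $U_t(u)$ be the supremum of $ux-\pi$ over the pair $(0,0)$ and all pairs $(x,\pi)=(x_{t'}(v'),\pi_{t'}(v'))$ with $t'\ge t$ and $\pi\ge0$. Call a type *paying* if $\pi_t(v)>0$. The paying types contribute at least $\mathsf{rev}$ in total.

**Lemma 2.** *Each $U_t$ is convex, has slopes in $[0,\delta_t]$, and satisfies $U_t(0)=0$ and $U_t\ge U_{t+1}$. For a paying type $(t,v)$, we have $U_t(v)=vx_t(v)-\pi_t(v)$, and $x_t(v)$ is a subgradient of $U_t$ at $v$. Furthermore,*

$$uU_t'(u)-U_t(u)\ge\pi_t(v)\quad\text{for almost all }u>v.$$

*Proof.* The first two statements follow from the definition, (IC) and (F). If $U_t$ is differentiable at $u>v$, convexity gives

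$$uU_t'(u)-U_t(u)\ge vU_t'(u)-U_t(v)\ge vx_t(v)-U_t(v)=\pi_t(v).\qquad∎$$

For a *level* $z>0$, define

$$w_t(z)=\inf\{u>0:U_t(u)\ge zu\}.$$

By Lemma 2, $w_t(z)$ is non-decreasing in $t$, and it is infinite for $z>\delta_t$.

**Lemma 3.** *For every paying type $(t,v)$ and every $y>0$,*

$$\int_0^{\delta_t}w_t(z)\,\mathbf 1\{w_t(z)\le y\}\,dz\ \ge\ \pi_t(v)\ln(y/v).$$

*Proof.* The function $g(u)=U_t(u)/u$ is non-decreasing and locally Lipschitz on $(0,\infty)$. For $u>0$, we have $w_t(z)\le u$ if and only if $z\le g(u)$. The image of Lebesgue measure under $w_t$ therefore has density $g'$ on $(0,\infty)$. Hence the integral equals

$$\int_0^yu\,g'(u)\,du=\int_0^y\frac{uU_t'(u)-U_t(u)}{u}\,du.$$

The integrand is nonnegative. By Lemma 2, it is at least $\pi_t(v)/u$ for almost all $u>v$. ∎

We now choose the levels. Draw a Poisson process on $(0,\infty)$ with intensity $ds/s$, and call the intervals between consecutive points *blocks*. The level of the block $(a,b)$ is

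$$z=a\,e^{1-a/b}.$$

**Lemma 4.** *Fix $\delta>0$. Let $(a,b)$ be the block containing $\delta$, and let $z$ be its level. For every measurable $\phi\ge0$ that vanishes above $\delta$,*

$$\mathbb E[(\delta-a)\,\phi(z)]=\frac1e\int_0^\delta\phi(z)\,dz.$$

*Proof.* The endpoints are independent, with $\Pr[a<s]=s/\delta$ for $s\le\delta$ and $\Pr[b>s]=\delta/s$ for $s\ge\delta$. Their joint density is thus $1/b^2$. We change variables to $z$ and $u=a/b\in(0,1)$. Then

$$a=ze^{u-1},\qquad b=\frac{ze^{u-1}}u,\qquad\frac{da\,db}{b^2}=\frac{dz\,du}{z}.$$

Fix $z\le\delta$. The condition $a<\delta$ always holds. As $u$ runs over $(0,1)$, the endpoint $b$ decreases from $\infty$ to $z$. So $b>\delta$ exactly when $u<u^*$, where $ze^{u^*-1}=\delta u^*$. The weight of $\phi(z)$ in the expectation is therefore

$$\frac1z\int_0^{u^*}(\delta-ze^{u-1})\,du=\frac{\delta u^*-ze^{u^*-1}+z/e}{z}=\frac1e.\qquad∎$$

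Let $(a_t,b_t)$ be the block containing $\delta_t$, and let $z_t$ be its level. Set

$$\theta_t=w_t(z_t)/e,$$

and let $p$ be the path given by (1). The randomness only selects the path, which is then announced in full.

**Lemma 5.** *For every paying type $(t,v)$ and every $y>0$,*

$$\mathbb E\big[p_t\,\mathbf 1\{\theta_t\le y\}\big]\ \ge\ e^{-2}\,\pi_t(v)\,\big(1+\ln(y/v)\big).$$

*Proof.* Suppose $\theta_t<\infty$, and let $\tau\le T+1$ be the first period with $\delta_\tau<a_t$. The periods $s$ with $t<s<\tau$ share the level $z_t$, so $\theta_s\ge\theta_t$. By Lemma 1, $V_s(\theta_t)=V_{s+1}(\theta_t)$ for each of them. Consequently $V_{t+1}(\theta_t)=V_\tau(\theta_t)\le a_t\theta_t$, and

$$p_t\ge(\delta_t-a_t)\,\theta_t.$$

Applying Lemma 4 and then Lemma 3, we obtain

$$\mathbb E\big[p_t\mathbf 1\{\theta_t\le y\}\big]\ge\frac1{e^2}\int_0^{\delta_t}w_t(z)\mathbf 1\{w_t(z)\le ey\}\,dz\ge\frac{\pi_t(v)}{e^2}\ln\frac{ey}{v}.\qquad∎$$

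We can now prove the guarantees. We may assume $\mathsf{rev}>0$. Call a type *eager* under a price path if (b) makes him request in his arrival period.

*Proof of the guarantee in Theorem 1.* By Lemma 1, type $(t,v)$ is eager whenever $\theta_t\le v$. Take $y=v$ in Lemma 5 and integrate over the paying types. In expectation, the eager buyers pay at least $\mathsf{rev}/e^2$. Some realization of $p$ therefore guarantees this amount. ∎

*Proof of the guarantee in Theorem 2.* We may assume $I<\infty$. Define $c$ by $cI=\mathsf{rev}/(e^2+1)$, and let $p'_t=\max\{p_t,c\}$.

A type with $\theta_t\le v$ and $\delta_tv\ge c$ is eager under $p'$. Indeed, if $p_t\ge c$, his current price is unchanged and later prices have not fallen. If $p_t<c$, he can afford the current price $c$, and no later price is lower.

A type with $\delta_tv<c$ pays $\pi_t(v)\le vx_t(v)\le c\,q_t(v)$ in the mechanism. These types contribute at most $cI$ to $\mathsf{rev}$.

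Let $W$ be the integral of $p'_t$ over the eager types of all generations. Lemma 5 gives

$$\mathbb E[W]\ge e^{-2}(\mathsf{rev}-cI)=cI.\tag{3}$$

Fix a realization with $W\ge cI$. If the stock runs out, the revenue is at least $cI$. Otherwise every eager buyer is served on arrival, and the revenue is at least $W$. ∎

*Proof of Theorem 3.* Consider any path $p'$ whose prices are all at least $c$. Call type $(t,v)$ *willing* if $p'_s\le\delta_sv$ for some $s\ge t$. The number $D$ of willing buyers is Poisson, say with mean $\nu$. Only willing buyers request, and each of them does so unless the stock runs out first. Thus exactly $\min\{D,I\}$ units are sold.

Let $S$ be the integral of $p'_t-c$ over the eager types. An eager buyer is served on arrival whenever fewer than $I$ other buyers are willing. We use the Mecke equation (Last and Penrose, 2017, Chapter 4): for a Poisson process $X$ with intensity $\mu$ and measurable $f\ge0$,

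$$\mathbb E\sum_{i\in X}f(i,X-i)=\int\mathbb E f(i,X)\,d\mu(i).$$

It shows that $p'$ guarantees at least

$$c\,\mathbb E\min\{D,I\}+\Pr[D<I]\cdot S\ \ge\ \min\{cI,S\}.\tag{4}$$

For the first bound, let $\gamma=e/(e-1)$, define $c$ by $cI=\mathsf{rev}/(e^2+\gamma)$, and take $p'_t=p_t+c$. If $\theta_t\le v-c/\delta_t$, then $\delta_tv-p_t\ge\max\{V_{t+1}(v),c\}$, so the type is eager under $p'$.

For a paying type, put $\xi=c/(\delta_tv)$. By concavity, $1+\ln(1-\xi)\ge1-\gamma\xi$ when $\xi\le1/\gamma$. Lemma 5 then gives

$$\mathbb E\big[p_t\mathbf 1\{\theta_t\le(1-\xi)v\}\big]\ge e^{-2}\pi_t(v)(1-\gamma\xi)\ge e^{-2}\big(\pi_t(v)-\gamma c\,q_t(v)\big).$$

This also holds for $\xi>1/\gamma$, where the middle term is negative. Integrating yields $\mathbb E[S]\ge e^{-2}(\mathsf{rev}-\gamma cI)=cI$. By (4), some realization guarantees $cI$.

For the second bound, take $c$ and $p'$ as in (3), with $W\ge cI$. Eager types are willing, so $S\ge W-c\nu\ge c(I-\nu)$. The left side of (4) is then at least

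$$cI-c\,\mathbb E\big[(\nu-D)\mathbf 1\{D<I\}\big]=cI-c\,\nu\Pr[D=I-1]=cI\,(1-\Pr[D=I]).$$

Finally, $\Pr[D=I]$ is largest at $\nu=I$, where it equals $\kappa_I$. ∎

## 4 Proof of Tightness in Theorems 1 and 2

We first construct a hard instance for each obstacle and then combine the two.

A *gadget* is an undiscounted market with unlimited supply and finitely many types, all with positive values, together with a mechanism. We require that every type's pair $(x,\pi)$ satisfies $\pi\ge v_{\min}x$, where $v_{\min}$ is the smallest value in the gadget. A buyer with value below $v_{\min}$ thus gains nothing from any of these pairs.

The *ratio* of a gadget is $\mathsf{rev}/\mathsf{PP}$. By (2), its $\mathsf{PP}$ is the supremum of $\sum_tR_t(\theta_t)$ over non-decreasing $\theta$. Scaling all masses, or all values and payments, preserves the ratio.

**Lemma 6.** *For every $\varepsilon>0$, there is a gadget with ratio at least $e-\varepsilon$.*

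*Proof.* Let $\rho^*$ be the supremum of the ratios. A single type shows that $\rho^*\ge1$. Suppose $\rho^*<e$. Choose an integer $m\ge2$ such that $\beta=1-1/m$ satisfies $\rho^*\beta^{m-1}<1$. Let $K=m\beta^m$, which is the maximum of $i\beta^i$ over positive integers $i$. Choose $n$ with

$$n(1-\rho^*\beta^{m-1})>\rho^*K.\tag{5}$$

Given a gadget $G$ of ratio $\rho$ and a number $0<\eta<\beta^n$, we build a new gadget. For $j=1,\dots,n$, it has a period in which a unit mass of value $\beta^j$ arrives, followed by a copy $G_j$ of $G$. We call these $n$ unit masses the *main generations*. We scale the copies so that all their values are below $\eta$, every value of $G_j$ is below every value of $G_{j+1}$, and $\mathsf{PP}(G_j)=\beta^{m+j-1}$.

Consider non-decreasing cutoffs. Let $j_0$ be the first main generation whose cutoff exceeds $\eta$, with $j_0=n+1$ if there is none. The earlier main generations pay at most $n\eta$. Only the copies with $j<j_0$ can pay, and they pay at most

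$$\sum_{j<j_0}\beta^{m+j-1}=K(1-\beta^{j_0-1}).$$

Suppose the last main generation to buy is $j_0+i-1$, with $i\ge1$. Then the main generations from $j_0$ onward pay at most $i\beta^{j_0+i-1}\le K\beta^{j_0-1}$. In all cases, $\mathsf{PP}\le K+n\eta$.

The new mechanism gives every main generation the pair $(1,\beta^n)$. A type of $G_j$ receives his pair in $G_j$ multiplied by $h_j=1-\beta^{n-j}$.

Main generation $j$ has utility $h_j\beta^j$. Imitating a type of $G_{j'}$ with $j'\ge j$ gives it at most $h_{j'}\beta^j\le h_j\beta^j$. A type of $G_j$ has no profitable deviation within $G_j$, and the pairs of later copies and main generations give him no positive utility. So (IC) holds, and we have a gadget. Its revenue is

$$n\beta^n+\rho\sum_{j=1}^nh_j\beta^{m+j-1}=\rho K+\beta^n\big[n(1-\rho\beta^{m-1})-\rho K\big].$$

By (5), its ratio exceeds $\rho^*$ when $\rho$ is close to $\rho^*$ and $\eta$ is small. This is a contradiction. ∎

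The next lemma isolates the second obstacle. For a sequence $Z_2,\dots,Z_N$ with entries in $\{2,\dots,N,\infty\}$, let $\operatorname{prev}(i)$ be the largest $j<i$ with $Z_j<Z_i$, or $1$ if there is none. In the application, $i$ counts time backward and $Z_i$ is the scale of the seller's cutoff. The quantity $i-\operatorname{prev}(i)$ measures the cost of waiting for a lower scale.

**Lemma 7.** *For every $\varepsilon>0$, there are $N$ and weights $\omega(i,k)>0$, for $2\le k\le i\le N$, whose sum is at least $(e-\varepsilon)\ln N$ and such that every sequence $Z$ satisfies*

$$\sum_{i=2}^N\omega(i,Z_i)\,\big(i-\operatorname{prev}(i)\big)\le\ln N.$$

*Here $\omega(i,k)=0$ for $k>i$.*

*Proof.* For $0<z\le s$, let $a(s,z)$ be the unique solution $a\in(0,s]$ of $ae^{1-a/s}=z$. This function is continuous, homogeneous of degree one, increasing in $z$, and decreasing in $s$. It satisfies $a(z,z)=z$, and $a(s,z)\to z/e$ as $s\to\infty$. For $s>z$, implicit differentiation gives

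$$\frac{\partial}{\partial s}\frac1{a(s,z)}=\frac1{s\,(s-a(s,z))},\tag{6}$$

which is decreasing in $s$. Define

$$\alpha(i,k)=\min\{a(i,k),\,k-1\},\qquad\omega(i,k)=\frac1{i\,(i-\alpha(i,k))}.$$

Then $\omega(k,k)=1/k$, and $\omega(i,k)$ is non-decreasing in $k$ for $k\le i$.

**The total weight.** For $k\ge3$ we have $(k-1)e^{2/(k+1)}\ge k$, so $\alpha(i,k)=a(i,k)$ for all $i>k$. Let $L\ge2$ be an integer and let $3\le k\le N/L$. Comparing the sum with the integral of (6) gives

$$\sum_{i=k}^N\omega(i,k)\ge\frac1k+\frac1{a(Lk,k)}-\frac1{a(k+1,k)}=\frac1k\left[1+\frac1{a(L,1)}-\frac1{a(1+1/k,1)}\right].$$

The bracket tends to $e$ as $L,k\to\infty$. Fix a large $L$ and sum over $k$. The total is at least $(e-\varepsilon)\ln N$ for all large $N$.

**The upper bound.** The opposite integral comparison gives, for all $2\le k\le b\le N$,

$$\sum_{i=k}^b\omega(i,k)\le\frac1{a(b,k)}\le\frac1{\alpha(b,k)}.$$

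For $y>0$, the indices $i\ge k$ with $\alpha(i,k)>y$ form an initial segment. Their total weight is thus at most $1/y$, and there are none if $y\ge k-1$. Put $d_j=\ln\frac{j}{j-1}\ge\frac1j$. Integrating over $y>l$, for an integer $l\ge1$, gives

$$\sum_{i\ge k}\omega(i,k)\,(\alpha(i,k)-l)^+\le\sum_{l<j<k}d_j.\tag{7}$$

Replacing an entry $Z_i>i$ by $\infty$ cannot decrease the sum in the lemma. We therefore assume that each $Z_i$ is infinite or at most $i$. We prove by induction on $b-l$ that, for $1\le l\le b\le N$,

$$\sum_{l<i\le b}\omega(i,Z_i)\,\big(i-\max\{l,\operatorname{prev}(i)\}\big)\le\sum_{l<i\le b}d_i.\tag{8}$$

The case $l=1$, $b=N$ is the required bound.

If all entries in $(l,b]$ are infinite, the left side is zero. Otherwise let $i_0$ be the first index with a finite entry, and let $k=Z_{i_0}\le i_0$. Call $i\in[i_0,b]$ a *record* if $Z_i\le Z_j$ for all $j\in(l,i)$. In particular, $i_0$ is a record. A record has $Z_i\le k\le i$, so its term is at most

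$$\omega(i,k)(i-l)=\frac1i+\omega(i,k)(\alpha(i,k)-l)\le d_i+\omega(i,k)(\alpha(i,k)-l)^+.$$

By (7), the records contribute at most the sum of their own $d_i$ plus $\sum_{l<j<i_0}d_j$.

The other indices after $i_0$ form maximal runs $(l',b']$, where $l'$ is a record. Every $i$ in such a run has $Z_i>Z_{l'}$, and hence $\operatorname{prev}(i)\ge l'$. By induction, the run contributes at most $\sum_{l'<i\le b'}d_i$. Adding these bounds proves (8). ∎

*Proof of tightness in Theorem 1.* Take a gadget $G$ of ratio $\rho\ge e-\varepsilon$, scaled so that $\mathsf{PP}(G)=1$ and its values lie in $[1,H]$ for some $H$. Take $N$ and $\omega$ from Lemma 7. Let $Q$ be a large integer and let $\Gamma>H$ be large. Constants in $O(\cdot)$ depend only on $G$ and $N$.

Time is divided into *seasons* $i=N,N-1,\dots,2$, in this chronological order. The discount factor is $(i-1)/N$ throughout season $i$. Each season consists of $Q$ *rounds*, each as long as $G$. For every *layer* $k\in\{2,\dots,i\}$, a copy $C(i,r,k)$ of $G$ arrives during round $r$ of season $i$. The copies of one round arrive simultaneously.

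List the copies by increasing layer, and chronologically within each layer. If $C(i,r,k)$ is the $n$-th copy, multiply its values and payments by $\Gamma^n$ and its masses by $N\omega(i,k)/(Q\Gamma^n)$. As an undiscounted market, it then has posted-price revenue $N\omega(i,k)/Q$. Its *range* is the interval $(H\Gamma^{n-1},H\Gamma^n]$, which contains its values. The ranges are disjoint.

**Claim 1.** $\mathsf{OPT}\ge\rho\sum_{i,k}\omega(i,k)$.

*Proof.* For each layer $k$, let type $(t,v)$ choose a best pair $(x^k,\pi^k)$ among $(0,0)$ and the pairs of layer-$k$ types arriving in period $t$ or later. Give him the outcome $\frac1N\sum_k(x^k,\pi^k)$.

The available sets shrink over time, so (IC) holds. In season $i$ only the layers $2,\dots,i$ remain, so $x\le(i-1)/N$ and (F) holds.

In his own layer, a type may choose his own pair, since later copies in that layer give him no positive utility. His payments in other layers are nonnegative. Thus $C(i,r,k)$ pays at least $\rho\,\omega(i,k)/Q$, and we sum over the copies. ∎

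**Claim 2.** $\mathsf{PP}\le\ln N+O(1/Q+1/\Gamma)$.

*Proof.* Fix cutoffs $\theta$, and let $\tau_h$ be the last period of season $h$. In (2), $\Delta_\tau$ equals $1/N$ at the periods $\tau_h$ and vanishes elsewhere.

For $h\le i$, say that $C(i,r,k)$ is *hit at $h$* if $\theta_{t,\tau_h}$ lies in its range for some period $t$ of its round. Since $\theta_{t,\tau_h}$ is non-decreasing in $t$, the copy contributes at most $\omega(i,k)/Q$ to the term of (2) indexed by $\tau_h$. If it is not hit, each of these cutoffs either exceeds all its values or is at most $H\Gamma^{n-1}$. It then contributes only $O(1/(Q\Gamma))$. The revenue is therefore at most

$$O(1/\Gamma)+\frac1Q\sum_h\ \sum_{C(i,r,k)\text{ hit at }h}\omega(i,k).\tag{9}$$

For $t$ in season $i$, write $\theta_{t,\tau_h}=\min\{\bar\theta_t,\theta^*_{i,h}\}$. Here $\bar\theta_t=\theta_{t,\tau_i}$, and $\theta^*_{i,h}$ is the least cutoff in seasons $h,\dots,i-1$, or $\infty$ if $h=i$.

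Let $\Lambda(y)$ be the layer of the copy whose range contains $y$. Set $\Lambda(y)=2$ below all ranges and $\Lambda(y)=\infty$ above them. The function $\Lambda$ is non-decreasing. Define $Z^r_i=\Lambda(\bar\theta_t)$, where $t$ is the first period of round $r$ in season $i$.

For each pair $(i,h)$, we discard two kinds of copies from (9). The first is the copy, if any, whose range contains $\theta^*_{i,h}$. The second consists of the copies in rounds where $\Lambda(\bar\theta_t)$ is not constant. There are at most $N$ such rounds, because $\bar\theta_t$ is non-decreasing within a season. The discarded terms total $O(1/Q)$.

If a remaining copy $C(i,r,k)$ is hit at $h$, then some $\bar\theta_t$ of its round lies in its range and is at most $\theta^*_{i,h}$. Hence

$$k=Z^r_i\le\Lambda(\theta^*_{i,h})\le Z^r_j\qquad\text{for all }h\le j<i.$$

This means that $\operatorname{prev}(i)<h\le i$ in the sequence $Z^r$, which leaves $i-\operatorname{prev}(i)$ possible values of $h$. By Lemma 7, the remaining terms with a fixed $r$ contribute at most $(\ln N)/Q$. Summing over $r$ proves the claim. ∎

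As $Q$ and $\Gamma$ grow, the two claims give a lower bound on $\mathsf{OPT}/\mathsf{PP}$ that tends to at least $(e-\varepsilon)^2$. With unlimited supply, expected revenues are the same in the large and the finite market. ∎

*Proof of tightness in Theorem 2.* Fix a small $\varepsilon>0$. Take a market from the preceding construction, with masses scaled so that $\mathsf{PP}\le1$ and $\mathsf{rev}\ge e^2-\varepsilon$. Let $M$ be its total mass. Multiply its discount factors by $\varepsilon$ and divide its values by $\varepsilon$. This changes no revenue, and all pairs of its mechanism satisfy $\pi\ge x$.

Choose an inventory $I>\max\{1,M/\varepsilon\}$. Add an initial period $0$ with $\delta_0=1$, in which a mass $2I$ of value $1/I$ arrives. A mechanism can ration $I-M$ units among these buyers at price $1/I$ and then proceed as before. They gain nothing from imitating a later type. Hence $\mathsf{OPT}\ge e^2+1-2\varepsilon$.

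Now fix a price path. If $p_s>\delta_s/I$ for all $s$, the new buyers never request. The stock does not run out, and the equilibrium revenue is at most $1$.

Otherwise, let $s$ be the first period with $p_s\le\delta_s/I$, and let all new buyers request in period $s$. This is a best response, because the stock then runs out in that period. The finitely many other types choose among sure purchases before $s$, a request in $s$, and no purchase. The service probability in $s$ is continuous in their choices, so Kakutani's theorem gives an equilibrium.

Anyone who buys before $s$ chooses optimally among the periods before $s$, so these sales bring at most $1$. Sales in period $s$ bring at most $p_sI\le\delta_s$. The revenue is thus at most $1$ if $s=0$, and at most $1+\varepsilon$ otherwise. Letting $\varepsilon\to0$ completes the proof. ∎

## 5 Concave Revenue Curves

The markets of Section 4 have very irregular demand. We now show that with concave revenue curves and unlimited supply, the seller gains nothing from memory or randomization.

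*Proof of Theorem 4.* Each $R_t$ is concave, left-continuous, and continuous at $0$, so it is continuous on $[0,1]$. Starting from $\phi_0=0$, define on $[0,1]$

$$J_t=R_t+\phi_{t-1},\qquad\theta_t\in\arg\max J_t,\qquad\phi_t(y)=J_t(\min\{y,\theta_t\}).$$

By induction, $\phi_t$ is continuous, concave and non-decreasing, and $\phi_t\ge J_t$. Unrolling the recursion gives $\phi_\tau(1)=\sum_{t\le\tau}R_t(\theta_{t,\tau})$. By (2), it suffices to show that every mechanism has $\mathsf{rev}\le\sum_t\Delta_t\phi_t(1)$.

Let $\lambda_t$ be the measure on $[0,1]$ of total mass $\delta_t$ whose distribution function on $[0,1)$ is the right derivative of $U_t$. Set $\lambda_{T+1}=0$ and $U_{T+1}=0$. Then $U_t(v)=\int(v-y)^+d\lambda_t(y)$ on $[0,1]$. By Lemma 2, a paying type satisfies

$$\pi_t(v)\le v\,\lambda_t([0,v])-U_t(v)=\int_{[0,v]}y\,d\lambda_t(y),$$

and the other types satisfy this bound trivially. Hence $\mathsf{rev}\le\sum_t\int R_t\,d\lambda_t$.

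Since $\phi_t$ is continuous, concave and non-decreasing, there is a measure $\sigma_t$ on $(0,1]$ with $\phi_t(1)-\phi_t(y)=\int(v-y)^+d\sigma_t(v)$. Integrating $U_t\ge U_{t+1}$ against $\sigma_t$ gives

$$\int\phi_t\,d\lambda_t\le\Delta_t\phi_t(1)+\int\phi_t\,d\lambda_{t+1}.$$

Using $R_t\le\phi_t-\phi_{t-1}$, we conclude that

$$\int R_t\,d\lambda_t\le\Delta_t\phi_t(1)+\int\phi_t\,d\lambda_{t+1}-\int\phi_{t-1}\,d\lambda_t.$$

When we sum over $t$, the integrals on the right cancel. ∎

## 6 Further Research Directions

We have shown that a price path fixed in advance earns a constant fraction of the optimal revenue under arbitrary time-varying demand. The constant is exact for unlimited supply, and exact for large markets under worst-case equilibrium selection.

Two questions about inventory remain. We do not know the exact constant for finite markets with limited stock. Also, the tight example for Theorem 2 relies on a large atom of buyers who all request at once. If distributions are atomless, or if the seller can select the equilibrium, is the constant $e^2$ for every inventory?

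Our proof uses a common discount sequence and a known arrival intensity. It would be interesting to know how the guarantee depends on the number of privately known discount sequences. Another direction is uncertainty about aggregate demand, where the optimal mechanism learns from early buyers and prices would presumably have to adapt as well.
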